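\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[pdfborder={0 0 .5}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\VX}{\mathcal V_X}
\newcommand{\Len}{\operatorname{Len}}
\newcommand{\infsub}{{\scriptscriptstyle(\infty)}}
\newcommand{\infcohom}[2]{H^2_\infsub(#1;#2)}
\newcommand{\chain}[1]{\langle #1\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title[Hyperbolicity and $\ell^\infty$-cohomology]{A short proof of the cohomological characterisation of hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Milizia, Petrosyan, Sisto and Vankov that characterises hyperbolic geodesic spaces by their second $\ell^\infty$-cohomology. Hyperbolicity is detected by explicit cocycles built from pairs of Lipschitz functions. The proof also shows that real coefficients suffice and that no isoperimetric hypothesis is needed.
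\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Gersten \cite{Ger96}, a finitely presented group $G$ is hyperbolic exactly when $\infcohom{G}{\ell^\infty(\N,\R)}$ is zero. Related criteria are known in bounded cohomology \cite{Min02}, for relatively hyperbolic groups \cite{Mil21}, and for groups of type $FP_2(\mathbb Q)$ \cite{PV24}. Milizia, Petrosyan, Sisto and Vankov dispensed with both the group and local finiteness: using the cochains of Elek \cite{Ele98}, they proved that the first three conditions below are equivalent \cite[Theorem 1.1]{MPSV25}. We give a short proof of their theorem, and the proof adds a fourth condition.

\begin{theorem}\label{thm:intro}
For a geodesic metric space $X$, each of these conditions implies the others:
\begin{enumerate}
\item\label{it:hyp} $X$ is hyperbolic;
\item\label{it:inj} $\infcohom{X}{V}=0$ for every injective Banach space $V$, and $X$ has a finite homological isoperimetric function;
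\item\label{it:seq} $\infcohom{X}{\ell^\infty(\N,\R)}=0$, and $X$ has a finite homological isoperimetric function;
\item\label{it:real} $\infcohom{X}{\R}=0$.
\end{enumerate}
\end{theorem}

Condition \eqref{it:real} makes no isoperimetric assumption, and we have not found it in the literature. For finitely presented groups, Gersten's criterion with real coefficients is stated in terms of \emph{strong} vanishing; see the introduction of \cite{Mil21}.

The proof uses no result from \cite{MPSV25}. It quotes only the Hahn--Banach theorem, the uniform boundedness principle, and two textbook facts about the definition of hyperbolicity, stated in Section \ref{sec:paths}.

\subsection{Ideas in the proof of Theorem \ref{thm:intro}}
The harder direction is from vanishing to hyperbolicity. In \cite{MPSV25} it has two stages. First, filling norms at different scales are compared and functionals are extended from one scale to the next, which by duality gives a linear homological isoperimetric inequality. Then a thick triangle is cut down to a hexagon or a quadrilateral, a real $2$-chain filling it is sliced into layers, and the boundaries of the layers are decomposed into paths. This second stage adapts \cite[III.H.2.9]{BH99} and \cite{KK21}; see also \cite[Proposition 6.13]{HT26} for spaces of bounded geometry.

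We need neither stage. For Lipschitz functions $u$ and $v$, the cup product $\delta v\smile\delta u$ is an $\ell^\infty$-cocycle. If all these cocycles are trivial, then
\[
\int_p v\,du\le C\cdot\Len(p)
\]
for all closed paths $p$ and all $1$-Lipschitz $u,v$. Testing this on a single loop shows that a path through a closest-point projection is almost geodesic. Two instances of that estimate add up to the four-point condition.

The closest precedent is due to Wenger \cite{Wen08}, who showed that a geodesic space is a metric tree if and only if $\int_p v\,du=0$ for all Lipschitz loops and Lipschitz functions. Our inequality is a coarse form of his condition, and our test functions, a distance from a point and a truncated distance from geodesics, are of the same kind as his. The expressions $v\,du$ are also the $1$-forms of the theory of metric currents \cite{AK00}. Comparing a geodesic with the path through a closest-point projection is a standard device, used for instance in \cite{MM99}. The way we select the loop is a simple form of the corner cutting in \cite[III.H.2.9]{BH99}.

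The other direction combines two known ideas. Dehn's shortening argument gives a linear isoperimetric inequality, as in \cite[III.H.2.7]{BH99}. A primitive of a cocycle is then given by an infimum over paths. This is the usual shortest-path potential, which appears for hyperbolic groups as the maximising section of Neumann and Reeves \cite{NR97}. It spares us the decomposition of real cycles into loops.

\subsection{Organisation of the paper}
Section \ref{sec:graphs} opens with the definitions and the reduction to graphs. The statement for graphs is in Section \ref{sec:statement}, and its two substantial implications are proved in Sections \ref{sec:forward} and \ref{sec:converse}.

\section{Hyperbolic graphs and their \texorpdfstring{$\ell^\infty$}{l-infinity}-cohomology}\label{sec:graphs}

Throughout, $X$ is a connected graph with edges of length $1$, path metric $d$ and vertex set $\VX$. It need not be locally finite. We fix a vertex $o$.

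Let $C_i(X)$ be the real vector space with basis $\VX^{i+1}$, equipped with the $\ell^1$-norm $\abs{\cdot}_1$ and the usual boundary operator $\partial$. For $R\in\N$, the tuples of diameter at most $R$ span a subspace $C_i^R(X)$.

An \emph{$i$-cochain} with values in a normed space $V$ is a linear map $f\colon C_i(X)\to V$, and its coboundary is $\delta f=f\circ\partial$. We write $\abs{f}^R_\infty$ for the supremum of $\lVert f(x_0,\dots,x_i)\rVert$ over the tuples of diameter at most $R$. The cochains with $\abs{f}^R_\infty<\infty$ for every $R$ form a complex $C^\bullet_\infsub(X;V)$, whose cohomology is $H^\bullet_\infsub(X;V)$. Some auxiliary cochains below will lie outside this complex.

A Banach space $V$ is \emph{injective} if every bounded linear map to $V$ from a subspace of a Banach space has a bounded linear extension to the whole space. We put no condition on the norm of the extension, so $1$-injective spaces are included.

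\subsection{Paths, cones and the four-point condition}\label{sec:paths}
A \emph{path} of length $\Len(p)=n\ge0$ is a sequence of vertices $p=(p_0,\dots,p_n)$ with $d(p_{i-1},p_i)\le1$ for all $i$. It is \emph{closed} if $p_0=p_n$, and a \emph{geodesic} if $d(p_0,p_n)=n$. We put
\[
\chain{p}=\sum_{i=1}^n(p_{i-1},p_i)\in C_1^1(X),
\]
and for a $1$-cochain $g$ we abbreviate $g(\chain{p})$ to $g(p)$. The \emph{cone} on $p$ from a vertex $a$ is the $2$-chain $a*p=\sum_{i=1}^n(a,p_{i-1},p_i)$. Its boundary telescopes:
\begin{equation}\label{eq:cone}
\partial(a*p)=\chain{p}+(a,p_0)-(a,p_n).
\end{equation}
In particular, $\chain{p}$ is a boundary when $p$ is closed.

\begin{definition}
The graph $X$ has a \emph{finite homological isoperimetric function} if, for some $R\ge1$ and some $\theta\colon\N\to\R_{\ge0}$, every closed path $p$ satisfies $\chain{p}=\partial c$ for a chain $c\in C_2^R(X)$ with $\abs{c}_1\le\theta(\Len(p))$.
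\end{definition}

This is equivalent to the definition in \cite{MPSV25}. Allowing paths to pause at a vertex makes no difference, since $(x,x)=\partial(x,x,x)$.

We use two standard facts. First, hyperbolicity is a quasi-isometry invariant of geodesic spaces \cite[III.H.1.9]{BH99}. Second, a geodesic space is hyperbolic if and only if, for some $D\ge0$, all points $x,y,z,z'$ satisfy the \emph{four-point condition}
\begin{equation}\label{eq:four}
d(x,y)+d(z,z')\le\max\{d(x,z)+d(y,z'),\ d(x,z')+d(y,z)\}+D;
\end{equation}
see \cite[III.H.1.20--1.22]{BH99}. In a graph it is enough to check \eqref{eq:four} on vertices, because every point lies within $1/2$ of a vertex.

\begin{remark}\label{rmk:spaces}
In \cite[Remark 2.1]{MPSV25}, the cohomology of a geodesic space $Y$ and its isoperimetric condition are defined by means of a graph quasi-isometric to $Y$. By the first fact above, every such graph is hyperbolic exactly when $Y$ is. Hence Theorem \ref{thm:intro} follows from the case of graphs, whichever graphs are chosen.

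Cochains on tuples of points of $Y$ itself are covered as well. Join two distinct points of $Y$ by an edge whenever they are at distance at most $1$. The resulting graph has metric $\lceil d_Y\rceil$ on its vertices, so it is quasi-isometric to $Y$ and has the same cochain complex.
\end{remark}

\subsection{The statement for graphs}\label{sec:statement}

\begin{theorem}\label{thm:graphs}
Conditions \eqref{it:hyp}--\eqref{it:real} of Theorem \ref{thm:intro} are equivalent for every connected graph $X$.
\end{theorem}

The implication \eqref{it:inj}$\implies$\eqref{it:seq} holds because $\ell^\infty(\N,\R)$ is injective, by the Hahn--Banach theorem applied in each coordinate. For \eqref{it:seq}$\implies$\eqref{it:real}, regard a real cocycle as taking values in the constant sequences, and take the first coordinate of a primitive. It remains to prove \eqref{it:hyp}$\implies$\eqref{it:inj}, which is Proposition \ref{prop:forward}, and \eqref{it:real}$\implies$\eqref{it:hyp}, which is Proposition \ref{prop:converse}.

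\subsection{Hyperbolicity implies vanishing}\label{sec:forward}

\begin{prop}\label{prop:forward}
A hyperbolic graph $X$ has a finite homological isoperimetric function, and $\infcohom{X}{V}=0$ for every injective Banach space $V$.
\end{prop}

Fix an integer $D\ge0$ for which \eqref{eq:four} holds, and put $k=D+1$. The first assertion is contained in the following lemma.

\begin{lemma}\label{lem:dehn}
For every closed path $p$ there is a chain $c\in C_2^{2k}(X)$ with $\partial c=\chain{p}$ and $\abs{c}_1\le4k\Len(p)$.
\end{lemma}

\begin{proof}
We use induction on the length. If $\Len(p)\le2k$, take $c=p_0*p$. Otherwise, shift $p$ cyclically so that $m=p_k$ is a vertex of $p$ farthest from $o$. Let $q$ be the initial subpath from $a=p_0$ to $b=p_{2k}$. By \eqref{eq:four},
\begin{align*}
d(a,b)+d(m,o)&\le\max\{d(a,m)+d(b,o),\ d(a,o)+d(b,m)\}+D\\
&\le k+d(m,o)+D,
\end{align*}
so $d(a,b)<2k$. Replacing $q$ by a geodesic $q'$ from $a$ to $b$ therefore gives a shorter closed path $p'$. By \eqref{eq:cone}, the difference $\chain{p}-\chain{p'}$ is the boundary of $a*q-a*q'$, which lies in $C_2^{2k}(X)$ and has norm at most $4k$. Add this chain to the one provided by induction for $p'$.
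\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:forward}]
First let $f\in C^2_\infsub(X;\R)$ be a real cocycle, and put $M=4k\abs{f}_\infty^{2k}$. Define $h(x,y)=f(o,x,y)$. The identity $\delta f(o,x,y,z)=0$ says that $\delta h=f$. With $c$ as in Lemma \ref{lem:dehn}, we get
\begin{equation}\label{eq:loops}
\abs{h(p)}=\abs{f(c)}\le M\Len(p)\qquad\text{for every closed path }p.
\end{equation}
Define
\[
\varphi(x)=\inf\{h(p)+M\Len(p): p\text{ is a path from $o$ to $x$}\}.
\]
This is finite: if $q$ is a fixed path from $x$ to $o$, then \eqref{eq:loops} bounds every term below by $-h(q)-M\Len(q)$. Put $g=h-\delta\varphi$, so that $\delta g=f$.

Suppose that $d(x,y)\le1$. Appending $y$ to the paths that end at $x$ shows that $\varphi(y)\le\varphi(x)+h(x,y)+M$, that is, $g(x,y)\ge-M$. Likewise $g(y,x)\ge-M$. Moreover $g(x,y)+g(y,x)=h(x,y)+h(y,x)\le2M$ by \eqref{eq:loops}. Hence $\abs{g}^1_\infty\le3M$. Now apply the identity $g(x,z)=g(x,y)+g(y,z)-f(x,y,z)$ with $y$ the penultimate vertex of a geodesic from $x$ to $z$. By induction on $R$,
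\begin{equation}\label{eq:primitive}
\abs{g}^R_\infty\le R\bigl(12k\abs{f}^{2k}_\infty+\abs{f}^R_\infty\bigr)\qquad\text{for all }R\ge1.
\end{equation}
Thus $g\in C^1_\infsub(X;\R)$.

Now let $V$ be injective and let $f\in C^2_\infsub(X;V)$ be a cocycle. Embed $V$ isometrically in $\ell^\infty(S,\R)$, where $S$ is the unit ball of $V^*$. By injectivity there is a bounded projection $P\colon\ell^\infty(S,\R)\to V$. Apply the real case to each coordinate of $f$. By \eqref{eq:primitive}, the resulting primitives are bounded uniformly over $S$ for each $R$, so they form a cochain $g\in C^1_\infsub(X;\ell^\infty(S,\R))$ with $\delta g=f$. Then $P\circ g\in C^1_\infsub(X;V)$ is a primitive of $f$.
\end{proof}

\subsection{Vanishing implies hyperbolicity}\label{sec:converse}

\begin{prop}\label{prop:converse}
A connected graph $X$ with $\infcohom{X}{\R}=0$ is hyperbolic.
\end{prop}

For Lipschitz functions $u,v\colon\VX\to\R$, define a $1$-cochain and its integral along a path by
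\[
\omega_{u,v}(x,y)=v(x)\bigl(u(y)-u(x)\bigr),\qquad\int_p v\,du=\omega_{u,v}(p).
\]
Expanding the coboundary gives
\begin{equation}\label{eq:cup}
\delta\omega_{u,v}(x,y,z)=\bigl(v(y)-v(x)\bigr)\bigl(u(z)-u(y)\bigr).
\end{equation}
Hence $\abs{\delta\omega_{u,v}}^R_\infty\le R^2\lVert u\rVert\lVert v\rVert$, where $\lVert\cdot\rVert$ denotes the Lipschitz constant. So $\delta\omega_{u,v}$ is a cocycle in $C^2_\infsub(X;\R)$, although $\omega_{u,v}$ itself may be unbounded on edges. These are the only cocycles we need.

\begin{lemma}\label{lem:integral}
If $\infcohom{X}{\R}=0$, then there is an integer $C\ge1$ such that
\begin{equation}\label{eq:integral}
\int_p v\,du\le C\Len(p)
\end{equation}
for all closed paths $p$ and all $1$-Lipschitz functions $u,v\colon\VX\to\R$.
\end{lemma}

\begin{proof}
Given Lipschitz functions $u,v$, choose $g\in C^1_\infsub(X;\R)$ with $\delta g=\delta\omega_{u,v}$. Closed paths are boundaries, so $g$ and $\omega_{u,v}$ agree on them. Thus the numbers
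\[
B_p(u,v)=\frac1{\Len(p)}\int_p v\,du,
\]
where $p$ ranges over the closed paths of positive length, are bounded in absolute value by $\abs{g}^1_\infty$.

It remains to make the bound uniform in $u$ and $v$. Adding constants to $u$ and $v$ does not change $B_p(u,v)$, so we may work in the Banach space $L$ of Lipschitz functions vanishing at $o$. Each $B_p$ is a bounded bilinear form on $L$, since it is a finite sum of products of evaluations. By the uniform boundedness principle, $\sup_p\lVert B_p(u,\cdot)\rVert_{L^*}<\infty$ for every $u$. Applying the principle again, to the operators $u\mapsto B_p(u,\cdot)$ from $L$ to $L^*$, gives $\sup_p\lVert B_p\rVert<\infty$.
\end{proof}

The next lemma is the geometric step. Its conclusion is a familiar property of closest-point projections in hyperbolic spaces.

\begin{lemma}\label{lem:projection}
Assume that \eqref{eq:integral} holds, and put $r=8C$. Let $\beta$ be a geodesic from $w$ to $x$, and let $z$ be a vertex such that $w$ is a closest vertex of $\beta$ to $z$. Then
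\[
d(z,w)+d(w,x)\le d(z,x)+29r.
\]
\end{lemma}

\begin{proof}
Choose geodesics $\alpha$ from $z$ to $w$ and $\sigma$ from $z$ to $x$. Let $a'$ be the last vertex of $\sigma$ with $d(a',\alpha)\le r$. Let $b'$ be the first vertex of $\sigma$, at or after $a'$, with $d(b',\beta)\le r$. These exist because $z\in\alpha$ and $x\in\beta$. Pick vertices $a\in\alpha$ and $b\in\beta$ with $d(a,a')\le r$ and $d(b,b')\le r$, and put $\ell=d(a',b')$.

Since $d(z,a)+d(a,w)=d(z,w)\le d(z,b)\le d(z,a)+d(a,b)$, we have $d(a,w)\le d(a,b)$. Hence $d(w,b)\le2d(a,b)$, and
\begin{equation}\label{eq:corner}
d(a,w)+d(w,b)\le3d(a,b)\le3(\ell+2r).
\end{equation}
Let $p$ be the closed path
\[
a\longrightarrow a'\xrightarrow{\ \sigma\ }b'\longrightarrow b\xrightarrow{\ \beta\ }w\xrightarrow{\ \alpha\ }a,
\]
where the unlabelled arrows are geodesics and $\beta$, $\alpha$ are followed backwards. By \eqref{eq:corner}, $\Len(p)\le4(\ell+2r)$. We integrate along $p$ with the $1$-Lipschitz functions
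\[
u=d(z,\cdot),\qquad v=\min\{r,\ d(\cdot,\alpha\cup\beta)\}.
\]
There are three kinds of contribution.
\begin{itemize}
\item Along $\sigma$, the function $u$ increases by $1$ at each step. Also $v\ge0$, and $v=r$ at every vertex strictly between $a'$ and $b'$. This part contributes at least $r(\ell-1)$.
\item The two unlabelled arrows have at most $2r$ steps in total, and each step contributes at least $-r$.
\item Along $\beta$ and $\alpha$, the function $v$ vanishes.
\end{itemize}
Therefore \eqref{eq:integral} gives
\[
r(\ell-1)-2r^2\le4C(\ell+2r)=\frac r2(\ell+2r),
\]
so $\ell\le6r+2\le7r$. Now \eqref{eq:corner} yields $d(a,w)+d(w,b)\le27r$, and
\begin{align*}
d(z,w)+d(w,x)&=d(z,a)+d(a,w)+d(w,b)+d(b,x)\\
&\le d(z,a')+d(b',x)+29r\\
&\le d(z,x)+29r.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:converse}]
By Lemma \ref{lem:integral}, we may apply Lemma \ref{lem:projection}. Let $x,y,z,z'$ be vertices. On a geodesic from $x$ to $y$, let $w$ and $w'$ be vertices closest to $z$ and $z'$, respectively. Since \eqref{eq:four} is symmetric in $z$ and $z'$, we may assume that $x,w,w',y$ occur in this order. Then $d(x,y)+d(w,w')=d(w,y)+d(w',x)$, and so
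\begin{align*}
d(x,y)+d(z,z')&\le d(x,y)+d(z,w)+d(w,w')+d(w',z')\\
&=\bigl(d(z,w)+d(w,y)\bigr)+\bigl(d(z',w')+d(w',x)\bigr)\\
&\le d(z,y)+d(z',x)+58r.
\end{align*}
Thus \eqref{eq:four} holds on vertices with $D=58r$.
\end{proof}

This completes the proof of Theorem \ref{thm:graphs}, and hence of Theorem \ref{thm:intro}.

\begin{remark}
The uniform boundedness principle is needed only for the new condition \eqref{it:real}. Suppose that $\infcohom{X}{\ell^\infty(\N,\R)}=0$ and that \eqref{eq:integral} fails for every $C$. Choose closed paths $q_n$ and $1$-Lipschitz functions $u_n,v_n$ with $\int_{q_n}v_n\,du_n>n\Len(q_n)$. By \eqref{eq:cup}, the $\delta\omega_{u_n,v_n}$ are the coordinates of one cocycle in $C^2_\infsub(X;\ell^\infty(\N,\R))$. A primitive $g$ in this complex gives $\int_{q_n}v_n\,du_n\le\abs{g}^1_\infty\Len(q_n)$ for all $n$, a contradiction. Collecting a sequence of counterexamples in this way is also how these coefficients are used in \cite{MPSV25}.
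\end{remark}

\begin{remark}
The argument also reproves that a linear homological isoperimetric inequality implies hyperbolicity. Suppose that every closed path $p$ bounds a chain $c\in C_2^R(X)$ with $\abs{c}_1\le K\Len(p)$, where $R$ and $K$ are fixed. For $1$-Lipschitz $u,v$, formula \eqref{eq:cup} gives $\int_p v\,du=\delta\omega_{u,v}(c)\le R^2K\Len(p)$. This is \eqref{eq:integral}, which is all that we used to obtain the four-point condition.
\end{remark}

\end{document}
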